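\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[Instability of Novikov peakons]{A short proof of the $W^{1,\infty}$ instability\\ of peakons in the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Pelinovsky proved that the peakon of the Novikov equation is unstable in $W^{1,\infty}$, and that arbitrarily small Lipschitz perturbations of it can break in finite time. We give a short, self-contained proof of both facts. A small amount of negative momentum is placed in front of the peak. The height of the peak then cannot decrease, and the jump of the slope solves a Riccati equation with no nonlocal term. Neither orbital stability nor the quartic conservation law is needed.
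\end{abstract}

\maketitle

\section{Introduction}

The Novikov equation
\begin{equation}\label{novikov}
u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\end{equation}
is an integrable cubic relative of the Camassa--Holm (CH) equation \cite{CH,HW,Nov}. It says that the momentum density $m=u-u_{xx}$ satisfies
\begin{equation}\label{momentum}
m_t+u^2m_x+3uu_xm=0 .
\end{equation}
Among its traveling waves are the \emph{peakons} $\sqrt c\,\varphi(x-ct)$, where $c>0$ and $\varphi(x)=e^{-|x|}$. By scaling we may take $c=1$. Since $\varphi$ has a corner, the Cauchy problem is posed in the nonlocal form
\begin{equation}\label{Cauchy}
u_t+u^2u_x+\Q[u]=0,\qquad u|_{t=0}=u_0,
\end{equation}
with
\[
\Q[u]:=\frac12\varphi_x*\Big(\frac32uu_x^2+u^3\Big)+\frac14\varphi*u_x^3 .
\]

\subsection{Previous works}

Smooth solutions of \eqref{novikov} conserve
\[
E(u)=\int_\R(u^2+u_x^2)\,dx,\qquad F(u)=\int_\R\Big(u^4+2u^2u_x^2-\frac13u_x^4\Big)dx .
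\]
These two functionals underlie the orbital stability of peakons in $H^1$ \cite{LLQ,Pal}. The situation in $W^{1,\infty}$ is different. Natali and Pelinovsky \cite{NP} found that CH peakons are unstable in that norm; see \cite{MP} for the periodic case. Chen and Pelinovsky \cite{CP} then proved instability and finite-time blow-up near the Novikov peakon. Spectral instability was studied later in \cite{DL,Laf}.

The nonlinear argument of \cite{CP} is, to our knowledge, the only one so far. It expands the solution around the peakon and treats the nonlocal terms as errors. These are estimated by means of an orbital stability theorem for Lipschitz solutions. That theorem requires the conservation of both $E$ and $F$ at this regularity, which is obtained from commutator estimates.

Our argument comes instead from the theory of wave breaking for smooth solutions. There, positive momentum lying to the left of negative momentum is a classical cause of blow-up; see \cite{Con} for the CH equation. For \eqref{novikov}, Jiang and Ni \cite[Theorem 2.2]{JN} proved the following.

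\begin{theoremA}
Let $u_0\in H^3(\R)$ and $m_0=u_0-u_0''$. Suppose that $u_0(x_0)\ge0$, that $m_0\ge0$ on $(-\infty,x_0)$ and $m_0\le0$ on $(x_0,\infty)$, and that $m_0$ does not vanish identically on either interval. Then the solution of \eqref{novikov} blows up in finite time.
\end{theoremA}

For the same sign pattern, Yan, Li and Zhang \cite{YLZ} gave a criterion that compares the slope at $x_0$ with the energy. Chen, Guo, Liu and Qu \cite{CGLQ} worked with the evolution of $u\pm u_x$ along characteristics, in which the nonlocal terms are one-sided integrals of $(u\pm u_x)^3$. Recently Liu, Luo and Yin \cite{LLY} showed that for $u_0\in H^s$, $s>5/2$, every change of sign of $m_0$ leads to breaking. These theorems do not cover functions close to $\varphi$ in $W^{1,\infty}$, since such functions are not $C^1$. We use none of them, but the sign pattern, the comparison with the energy and the one-sided identities used below all belong to this line of work.

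\subsection{Main results and methodology}

As in \cite{CP,NP}, let $C^1_0$ be the space of continuous functions on $\R$ that are $C^1$ on $(-\infty,0]$ and on $[0,\infty)$ and are bounded together with their derivative. It carries the $W^{1,\infty}$ norm. By a \emph{solution} on a time interval $\mathcal I$ we mean a distributional solution in
\begin{equation}\label{class}
C(\mathcal I,H^1)\cap L^\infty_{\rm loc}(\mathcal I,W^{1,\infty}).
\end{equation}

In the frame of the peak, the linearization of \eqref{Cauchy} at $\varphi$ is
\begin{equation}\label{linear}
v_t+(\varphi^2-1)v_x+\varphi_x\,[v(t,0)-\varphi v]=0,\qquad v|_{t=0}=v_0 .
\end{equation}
The linear result of \cite{CP} concerns this problem. It is not needed for the nonlinear one, but the variables $v\pm v_x$ prove it quickly, so we include it.

\begin{theorem}[Linear instability]\label{thm lin}
For $v_0\in H^1\cap C^1_0$, problem \eqref{linear} has a unique solution on $\R$. For all $t$ it satisfies $v(t,\cdot)\in C^1_0$, $\|v(t,\cdot)\|_{H^1(\R^\pm)}=\|v_0\|_{H^1(\R^\pm)}$, and
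\[
\|v_x(t,\cdot)\|_{L^\infty(\R^+)}\ge|v_0(0)+v_0'(0^+)|\,e^t-|v_0(0)| .
\]
If $v_0'$ is uniformly continuous on $\R^\pm$, then $v$ is also continuous in $t$ in the $W^{1,\infty}$ norm.
\end{theorem}

Our main purpose is to prove \cite[Theorem 1.2]{CP}. We do so in the following explicit form, where one initial datum gives both the instability and the blow-up.

\begin{theorem}[Nonlinear instability]\label{thm main}
Given $\delta>0$, let $0<\eta<\min\{1,2\delta/3\}$ and
\begin{equation}\label{datum}
u_0(x)=\begin{cases}e^x,&x\le0,\\ (1-\eta)e^{-x}+\eta e^{-2x},&x\ge0.\end{cases}
\end{equation}
Then $u_0\in H^1\cap C^1_0$ and
\begin{equation}\label{small}
\|u_0-\varphi\|_{H^1}+\|u_{0x}-\varphi_x\|_{L^\infty}<\delta .
\end{equation}
Problem \eqref{Cauchy} has a unique maximal solution $u$, defined on $[0,T)$, and there is $a\in C^1([0,T))$ with $a(0)=0$ such that the following hold.
\begin{enumerate}
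\item[(i)] The map $t\mapsto u(t,\cdot+a(t))$ belongs to $C([0,T),H^1\cap C^1_0)$. At $a(t)$, the function $u(t,\cdot)$ has a corner and its strict global maximum.
\item[(ii)] The existence time is finite: $T\le\log(4/\eta)$.
\item[(iii)] The norm $\|u_x(t,\cdot)-\varphi_x(\cdot-a(t))\|_{L^\infty}$ is unbounded on $[0,T)$. In particular, it exceeds $1$ at some time $t_0\in(0,T)$.
\item[(iv)] $\|u(t,\cdot)-\varphi(\cdot-a(t))\|_{H^1}\le\|u_0-\varphi\|_{H^1}$ for all $t\in[0,T)$.
\end{enumerate}
\end{theorem}

Here is the mechanism. Let $h(t)$ be the height of the peak, and let $b(t)$ be the value of $u-u_x$ just to its right. The momentum of \eqref{datum} is zero behind the peak and negative in front of it, and the flow preserves this. Consequently, at the peak one nonlocal term vanishes and the other has a sign:
\[
h'\ge0,\qquad b'=\tfrac12\,hb\,(b-2h).
\]
Since $2h\le\sqrt{2E}$, blow-up follows if $b(0)>\sqrt{2E}$. The peakon lies exactly on this threshold, with $b=\sqrt{2E}=2$. The perturbation raises $b(0)$ by $\eta$ but raises $E$ only by $\eta^2/4$, so it crosses the threshold.

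It remains to justify these computations for solutions with a corner. For this we solve \eqref{Cauchy} as an ordinary differential equation in Lagrangian variables. The method was used for Lipschitz solutions of the CH equation in \cite{DKT,LPS}, and for \eqref{novikov} in \cite{CP,Tig}.

\begin{remark}
In \cite{CP} the solution class is written $C([0,T),H^1\cap W^{1,\infty})$. Continuity in the $W^{1,\infty}$ norm has to be understood in the frame of the peak, as it is in the well-posedness theorem of that paper: in a fixed frame it fails even for $\varphi(x-t)$. Part (i) gives this continuity, and uniqueness is proved in the larger class \eqref{class}.
\end{remark}

\section{Linear analysis}

In this section, upper signs refer to $s>0$ and lower signs to $s<0$. The flow $r(t,s)$ of $r_t=\varphi^2(r)-1$, $r(0,s)=s$, fixes the origin and is given by
\[
e^{\pm2r}=1+e^{\mp2t}(e^{\pm2s}-1),\qquad\text{so that}\qquad r_s^{1/2}=e^{\pm(s-r-t)} .
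\]

\begin{proof}[Proof of Theorem \ref{thm lin}]
A solution $v$ is Lipschitz in $(t,x)$ on bounded time intervals. For $s\ne0$, the function $V(t,s)=v(t,r(t,s))$ therefore satisfies
\[
V_t=\varphi_x(r)\,[\varphi(r)V-V(t,0)] .
\]
The right side tends to $0$ as $s\to0$, so $V(t,0)=c:=v_0(0)$. For $w=v-c\varphi$ the equation becomes $\frac{d}{dt}w(t,r)=(\varphi\varphi_x)(r)\,w(t,r)$. Since $r_{st}=2(\varphi\varphi_x)(r)\,r_s$, we get
\begin{equation}\label{lin sol}
w(t,r)=r_s^{1/2}\,w(0,s)=e^{\pm(s-r-t)}\,w(0,s).
\end{equation}
This proves uniqueness. Conversely, because $w(0,0)=0$, formula \eqref{lin sol} defines a function $v(t,\cdot)\in H^1\cap C^1_0$ that satisfies \eqref{linear} and has the stated continuity in $t$.

Multiply \eqref{lin sol} by $e^{\pm r}$ and differentiate in $s$. As $\varphi\pm\varphi_x=0$ on $\R^\pm$, the result is
\[
(v\pm v_x)(t,r)=r_s^{-1/2}\,(v_0\pm v_0')(s).
\]
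Hence $\|v\|^2_{H^1(\R^\pm)}=c^2+\int_{\R^\pm}(v\pm v_x)^2dx$ is constant. Letting $s\to0^+$ gives $c+v_x(t,0^+)=e^t(c+v_0'(0^+))$, which implies the lower bound.
\end{proof}

\section{Nonlinear analysis}

We first construct the solution, then follow the sign of its momentum, and finally prove Theorem \ref{thm main}. We work in the Banach spaces
\[
X=H^1\cap W^{1,\infty},\qquad Y=\{f\in H^1\cap C^1_0:\ f'(x)\to0\text{ as }|x|\to\infty\},
\]
where $Y$ is a closed subspace of $X$. For $f\in H^1$ and $y\in\R$ one has $(f,\varphi(\cdot-y))_{H^1}=2f(y)$. Since $E(\varphi)=2$, it follows that
\begin{equation}\label{sobolev}
2f(y)^2\le E(f),\qquad \|f-\varphi(\cdot-y)\|_{H^1}^2=E(f)+2-4f(y).
\end{equation}
We also use that $E(f)=\int_\R(f+f')^2dx$.

\subsection{The equation along characteristics}

The operators $K_\pm=(1\mp\partial_x)^{-1}$, that is,
\[
K_+f(x)=\int_x^\infty e^{x-y}f(y)\,dy,\qquad K_-f(x)=\int_{-\infty}^xe^{y-x}f(y)\,dy,
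\]
are bounded from $L^2\cap L^\infty$ to $X$.

\begin{lemma}\label{lem Q}
For $u\in X$ we have $4\Q[u]=K_+\big[(u+u_x)^3\big]-K_-\big[(u-u_x)^3\big]$.
\end{lemma}

\begin{proof}
Since $\varphi*f=(K_++K_-)f$ and $\varphi_x*f=(K_+-K_-)f$, we have $4\Q[u]=K_+g_+-K_-g_-$, where
\[
g_\pm=2u^3+3uu_x^2\pm u_x^3=(u\pm u_x)^3+(1\mp\partial_x)u^3 .
\]
The last term contributes $u^3$ to both $K_+g_+$ and $K_-g_-$, so it cancels.
\end{proof}

For $(\xi,U)\in X^2$ put $q(s)=s+\xi(s)$, and for $C>0$ let
\[
\Omega_C=\{(\xi,U):\ \|\xi\|_X+\|U\|_X\le C,\ \ q_s\ge1/C\text{ a.e.}\}.
\]
The union $\Omega$ of these sets is open in $X^2$. On $\Omega$ we define
\[
W=U_s/q_s,\qquad A=U+W,\qquad B=U-W,
\]
and
\begin{equation}\label{IJ}
\begin{aligned}
I(s)&=\int_s^\infty e^{q(s)-q(\sigma)}(A^3q_s)(\sigma)\,d\sigma=e^{\xi}K_+\big[e^{-\xi}A^3q_s\big](s),\\
J(s)&=\int_{-\infty}^s e^{q(\sigma)-q(s)}(B^3q_s)(\sigma)\,d\sigma=e^{-\xi}K_-\big[e^{\xi}B^3q_s\big](s).
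\end{aligned}
\end{equation}
The map $q$ is bi-Lipschitz, so $u=U\circ q^{-1}$ lies in $X$ and $W=u_x\circ q$. By Lemma \ref{lem Q}, $\Q[u]\circ q=\frac14(I-J)$. The Lagrangian form of \eqref{Cauchy} is thus
\begin{equation}\label{ODE}
\xi_t=U^2,\qquad U_t=\tfrac14(J-I),\qquad(\xi,U)|_{t=0}=(0,u_0).
\end{equation}

Let $G:\Omega\to X^2$ be this vector field. By \eqref{IJ}, it is built from products, the bounded linear operators $\partial_s$ and $K_\pm$, and the maps $\xi\mapsto e^{\pm\xi}\in W^{1,\infty}$ and $\xi\mapsto1/q_s\in L^\infty$. So $G$ is bounded and Lipschitz on each $\Omega_C$. By Picard's theorem, for $u_0\in X$ problem \eqref{ODE} has a unique maximal solution in $C^1([0,T),X^2)$ with values in $\Omega$. If $T<\infty$, this solution is contained in no $\Omega_C$.

Differentiating \eqref{IJ} and the first equation of \eqref{ODE} in $s$ gives
\begin{equation}\label{ds}
I_s=(I-A^3)q_s,\qquad J_s=(B^3-J)q_s,\qquad q_{st}=2UWq_s=U(A-B)q_s .
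\end{equation}
Hence $W_t=U_{st}/q_s-2UW^2=\frac14(A^3+B^3-I-J)-2UW^2$. Since $A^3+B^3=2U^3+6UW^2$, this reads
\begin{equation}\label{W}
W_t=\tfrac12U(U^2-W^2)-\tfrac14(I+J).
\end{equation}
Combining it with the equation for $U$, we obtain
\begin{equation}\label{AB}
A_t=\tfrac12(UAB-I),\qquad B_t=\tfrac12(J-UAB).
\end{equation}
These identities hold in $L^2\cap L^\infty$. For smooth solutions, \eqref{AB} is in \cite{CGLQ}; see also \cite[(2.9)]{LLY}.

\subsection{Weak solution theory}

\begin{proposition}\label{prop local}
Let $u_0\in X$, and let $(\xi,U)$ be the maximal solution of \eqref{ODE} on $[0,T)$. Define $u$ by $u(t,q(t,s))=U(t,s)$.
\begin{enumerate}
\item[(a)] $E(u(t,\cdot))=E(u_0)$ for all $t\in[0,T)$.
\item[(b)] If $T<\infty$, then $\sup_{t<T}\|u_x(t,\cdot)\|_{L^\infty}=\infty$.
\item[(c)] The function $u$ solves \eqref{Cauchy}, and every solution of \eqref{Cauchy} on an interval $[0,T')$ is a restriction of $u$.
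\item[(d)] If $u_0\in Y$, then $(\xi,U)\in C^1([0,T),Y^2)$. Moreover, with $a(t)=q(t,0)$, the map $t\mapsto u(t,\cdot+a(t))$ is continuous into $H^1\cap C^1_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $E(u)=\int_\R A^2q_s\,ds$. By \eqref{ds} and \eqref{AB}, the following holds in $L^1$:
\[
(A^2q_s)_t=(UA^3-AI)q_s=-(UI)_s .
\]
The right side has integral zero.

(b) By (a) and \eqref{sobolev}, $U$ is bounded. Suppose that $T<\infty$ and that $W$ is bounded too. Then $q_s=\exp\int_0^t2UW\,dt'$ is bounded above and away from zero. So (a) bounds $U$ in $X$, and hence $\xi=\int_0^tU^2dt'$ is bounded in $X$. The solution then stays in some $\Omega_C$, a contradiction.

(c) For $\tau<T$, the map $(t,s)\mapsto(t,q(t,s))$ is bi-Lipschitz on $[0,\tau]\times\R$. So $u$ is Lipschitz there, and the chain rule gives
\begin{equation}\label{chain}
U_t=(u_t+u^2u_x)(t,q)\quad\text{a.e.}
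\end{equation}
Thus $u$ satisfies \eqref{Cauchy}. On $[0,\tau]$, $u$ is bounded in $X$ and $u_t$ is bounded in $L^2$. Hence $u$ is weakly continuous in $H^1$, and by (a) it is strongly continuous.

Conversely, let $u$ now denote any solution on $[0,T')$, and let $\tau<T'$. By Lemma \ref{lem Q}, $\Q[u]$ is bounded in $X$ on $[0,\tau]$, so the equation shows that $u$ is Lipschitz on $[0,\tau]\times\R$. Let $q=s+\xi$ be the flow of $u^2$ and put $U=u(t,q)$. The flow is uniformly bi-Lipschitz, so \eqref{chain} holds again. Therefore
\[
(\xi,U)(t,s)=(0,u_0(s))+\int_0^t\big(u^2,-\Q[u]\big)(t',q(t',s))\,dt'
\]
for a.e.\ $s$, and by continuity for all $s$. The integrand is bounded in $X^2$, so by Minkowski's inequality $(\xi,U)$ is a Lipschitz curve in some $\Omega_C$. The integrand equals $G(\xi,U)$ and is therefore continuous in time with values in $X^2$. Hence $(\xi,U)$ solves \eqref{ODE} on $[0,\tau]$, and uniqueness for \eqref{ODE} proves the claim.

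(d) The formulas for $I_s$ and $J_s$ in \eqref{ds} show that $G$ maps $\Omega\cap Y^2$ into $Y^2$. So Picard's theorem applies in $Y^2$, with the same continuation criterion, and the solution stays in $Y^2$ on $[0,T)$.

Let $\psi(t,\cdot)$ be the inverse of $q(t,\cdot)-a(t)$. It is a $C^1$ bijection of each closed half-line, and it is locally Lipschitz in $t$, uniformly in $x$. The function $u(t,\cdot+a(t))=U(t,\psi(t,\cdot))$ lies in $C^1_0$ and has derivative $W(t,\psi(t,\cdot))$. Now $W$ is continuous in $t$ in the supremum norm, and $W(t,\cdot)$ is uniformly continuous on each half-line. So this derivative is continuous in $t$ in $L^\infty$. Continuity in $H^1$ follows from (c).
\end{proof}

\subsection{The sign of the momentum}

The next lemma shows that the usual consequence of \eqref{momentum} remains valid on each side of the corner.

\begin{lemma}\label{lem m}
Let $u_0\in Y$ be $C^2$ on $\R\setminus\{0\}$, and put $m_0=u_0-u_0''$ there. Then $W(t,\cdot)$ is $C^1$ on $\R\setminus\{0\}$, and there
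\begin{equation}\label{sign}
(e^{-q}A)_s=-e^{-q}M,\qquad(e^qB)_s=e^qM,\qquad M(t,s)=m_0(s)\,e^{-\int_0^tUW\,dt'} .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop local}(d) and \eqref{ds}, the functions $U,I,J$ and their $s$-derivatives are continuous in $(t,s)$ for $s\neq0$. Regard \eqref{W} as a scalar ordinary differential equation for $W(\cdot,s)$. Its coefficients and its initial value $u_0'(s)$ are $C^1$ in the parameter $s$. By differentiable dependence on parameters \cite[Chapter V]{Har}, $W$ is $C^1$ in $s$ and \eqref{W} may be differentiated. Using \eqref{ds} and $A^3-B^3=6U^2W+2W^3$, we find
\begin{align*}
W_{st}&=\tfrac12(3U^2-W^2)Wq_s-UWW_s+\tfrac14(J-I+A^3-B^3)q_s\\
&=(U_t+3U^2W)q_s-UWW_s .
\end{align*}
Also $(Uq_s)_t=(U_t+2U^2W)q_s$. So $M:=Uq_s-W_s$ satisfies $M_t=-UWM$ and $M(0,\cdot)=m_0$, which is the last formula in \eqref{sign}. The first two follow from $U_s=Wq_s$.
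\end{proof}

\subsection{Proof of instability}

\begin{proof}[Proof of Theorem \ref{thm main}]
The datum \eqref{datum} lies in $Y$. For $x<0$ we have $u_0+u_0'=2e^x$ and $m_0=0$. For $x>0$,
\[
u_0+u_0'=-\eta e^{-2x},\qquad m_0=-3\eta e^{-2x}<0,\qquad u_0'-\varphi'=\eta(e^{-x}-2e^{-2x}).
\]
Hence $E:=E(u_0)=2+\eta^2/4$ and $\|u_0'-\varphi'\|_{L^\infty}=\eta$. By \eqref{sobolev}, $\|u_0-\varphi\|_{H^1}=\eta/2$, and \eqref{small} follows. Let $u$ be the solution given by Proposition \ref{prop local}, and put
\[
a(t)=q(t,0),\qquad h(t)=U(t,0),\qquad b(t)=B(t,0^+),\qquad\kappa=\sqrt{E/2}.
\]
By Proposition \ref{prop local}(d), $a$, $h$ and $b$ are $C^1$. Initially $a(0)=0$, $h(0)=1$ and $b(0)=2+\eta$.

\medskip
{\bf The peak.} By Lemma \ref{lem m}, $e^qB$ is constant in $s$ on $s<0$, and $e^{-q}A$ is increasing in $s$ on $s>0$. Since $A$ and $B$ are bounded, these two functions tend to zero at $-\infty$ and $+\infty$ respectively. Therefore
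\begin{equation}\label{shape}
B=0\quad\text{for }s<0,\qquad A\le0\quad\text{for }s>0 .
\end{equation}
By \eqref{IJ}, this gives $J(t,0)=0$ and $I(t,0)\le0$. So $h'=-\frac14I(t,0)\ge0$. Together with \eqref{sobolev} and the conservation of $E$, we get
\begin{equation}\label{height}
1\le h(t)\le\kappa .
\end{equation}
In terms of $u$, \eqref{shape} says that $u_x=u$ for $x<a(t)$ and $u_x\le-u$ for $x>a(t)$. Thus $u\le h\,\varphi(\cdot-a)$, and the one-sided slopes at $a(t)$ are $h\ge1$ on the left and at most $-h$ on the right. With Proposition \ref{prop local}(d), this proves (i). Part (iv) holds because, by \eqref{sobolev}, the squared distance in it equals $E+2-4h(t)$.

\medskip
{\bf Blow-up.} By \eqref{shape}, $A(t,0^+)=2h-b\le0$, so $b\ge2h>0$. As $J(t,0)=0$, the second equation in \eqref{AB} at $s=0^+$ is
\[
b'=\tfrac12\,hb\,(b-2h).
\]
Put $z=1-2\kappa/b$, so that $z<1$. By \eqref{height},
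\[
z'=\kappa h\Big(1-\frac{2h}{b}\Big)\ge1-\frac{2h}{b}\ge z .
\]
Hence $z(0)e^t<1$ on $[0,T)$. Since $2\kappa=\sqrt{4+\eta^2/2}\le2+\eta^2/8$ and $\eta<1$,
\[
z(0)=1-\frac{2\kappa}{2+\eta}\ge\frac{\eta-\eta^2/8}{2+\eta}\ge\frac\eta4 .
\]
Therefore $T\le\log(1/z(0))\le\log(4/\eta)$, which is (ii).

\medskip
{\bf Instability.} Since $T<\infty$, Proposition \ref{prop local}(b) shows that $\|u_x(t,\cdot)\|_{L^\infty}$ is unbounded on $[0,T)$. As $\|\varphi_x\|_{L^\infty}=1$, part (iii) follows.
\end{proof}

\begin{remark}
The logarithmic bound in (ii) is sharp. For $s>0$, the function $\alpha=-A\ge0$ satisfies $\alpha(0,s)\le\eta$. By \eqref{AB} and $I\le0$, it also satisfies $\alpha_t\le\kappa^2\alpha+\frac12\kappa\alpha^2$. For $s<0$ we have $|W|=|U|\le\kappa$. Proposition \ref{prop local}(b) then gives $T\ge\kappa^{-2}\log(1+2\kappa/\eta)$. Together with $T\le\log(1/z(0))$, this yields $T=\log(2/\eta)+O(\eta)$ as $\eta\to0$, in agreement with the growth rate $e^t$ in Theorem \ref{thm lin}.
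\end{remark}

\begin{thebibliography}{99}

\bibitem{CH} R.~Camassa and D.~D.~Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{CGLQ} R.~M.~Chen, F.~Guo, Y.~Liu and C.~Qu, \emph{Analysis on the blow-up of solutions to a class of integrable peakon equations}, J. Funct. Anal. 270 (2016), 2343--2374.

\bibitem{CP} R.~M.~Chen and D.~E.~Pelinovsky, \emph{$W^{1,\infty}$ instability of $H^1$-stable peakons in the Novikov equation}, arXiv:1911.08440.

\bibitem{Con} A.~Constantin, \emph{Existence of permanent and breaking waves for a shallow water equation: a geometric approach}, Ann. Inst. Fourier 50 (2000), 321--362.

\bibitem{DKT} C.~De~Lellis, T.~Kappeler and P.~Topalov, \emph{Low-regularity solutions of the periodic Camassa--Holm equation}, Comm. Partial Differential Equations 32 (2007), 87--126.

\bibitem{DL} X.~Deng and S.~Lafortune, \emph{Spectral instability of peakons for the $b$-family of Novikov equations}, arXiv:2402.08759.

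\bibitem{Har} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HW} A.~N.~W.~Hone and J.~P.~Wang, \emph{Integrable peakon equations with cubic nonlinearity}, J. Phys. A 41 (2008), 372002.

\bibitem{JN} Z.~Jiang and L.~Ni, \emph{Blow-up phenomenon for the integrable Novikov equation}, J. Math. Anal. Appl. 385 (2012), 551--558.

\bibitem{Laf} S.~Lafortune, \emph{Spectral and linear stability of peakons in the Novikov equation}, arXiv:2308.06655.

\bibitem{LPS} F.~Linares, G.~Ponce and T.~C.~Sideris, \emph{Properties of solutions to the Camassa--Holm equation on the line in a class containing the peakons}, arXiv:1609.06212.

\bibitem{LLY} S.~Liu, Z.~Luo and Z.~Yin, \emph{A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum}, arXiv:2612.12294.

\bibitem{LLQ} X.~Liu, Y.~Liu and C.~Qu, \emph{Stability of peakons for the Novikov equation}, J. Math. Pures Appl. 101 (2014), 172--187.

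\bibitem{MP} A.~Madiyeva and D.~E.~Pelinovsky, \emph{Growth of perturbations to the peaked periodic waves in the Camassa--Holm equation}, arXiv:2006.09516.

\bibitem{NP} F.~Natali and D.~E.~Pelinovsky, \emph{Instability of $H^1$-stable peakons in the Camassa--Holm equation}, arXiv:1903.02636.

\bibitem{Nov} V.~Novikov, \emph{Generalizations of the Camassa--Holm equation}, J. Phys. A 42 (2009), 342002.

\bibitem{Pal} J.~M.~Palacios, \emph{Orbital and asymptotic stability of a train of peakons for the Novikov equation}, arXiv:2004.03599.

\bibitem{Tig} F.~T{\i}\u{g}lay, \emph{The periodic Cauchy problem for Novikov's equation}, arXiv:1009.1820.

\bibitem{YLZ} W.~Yan, Y.~Li and Y.~Zhang, \emph{The Cauchy problem for the Novikov equation}, NoDEA Nonlinear Differential Equations Appl. 20 (2013), 1157--1169.

\end{thebibliography}

\end{document}
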